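\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Error Bounds for a Double Canonical Calculation of
Time Auto-Correlation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dyre proposed that a time auto-correlation function may be estimated
from a static average over two copies of the system, with the
mean-square displacement serving as a clock. Here that average is
modified so that its error can be bounded rigorously at all times,
for systems that may be coupled to a medium with memory. The modified
average is an upper bound on the susceptibility at every imaginary
frequency, for any potential and for both Langevin and Newtonian
dynamics. For Langevin dynamics its relative error is at most the
logarithmic slope of the free mean-square displacement times a factor
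independent of the medium, and it becomes exact for any potential as
this slope goes to zero. For convex potentials it is always correct
within a factor 1.30 for Langevin dynamics, which is optimal, and
within a factor 3.2 for Newtonian dynamics, whatever the observable
and the system size. In the convex Langevin case the clock may also
be read from the system's own mean-square displacement, again with
universal bounds.
\end{abstract}
\maketitle

Slow relaxation is expensive to simulate, so it is natural to ask how
much of it is fixed by equilibrium statistics. Consider a system with
coordinates $X=(X_1,\dots,X_n)$ and potential energy $U(X)$. Dyre
\cite{dyre} suggested approximating the joint probability of two
configurations a time $t$ apart by the ``double canonical'' weight
\begin{equation}\label{dyre}
P(X,X';t)\ \propto\ e^{-a(X-X')^2-b[U(X)+U(X')]}\,,
\end{equation}
where $a$ and $b$ are fitted to the mean-square displacement and the
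mean energy (a related idea is due to Haan \cite{haan}). The
suggestion was supported by a short-time expansion and a
one-dimensional numerical test, but it came without an error
estimate. Below, Eq.~(\ref{dyre}) is replaced by a weight with a
single parameter, for which such estimates are proved.

Throughout, $U$ is smooth and bounded below, the Boltzmann
distribution $e^{-\beta U}/Z$ has finite second moments, and $A(X)$
is any real quantity with $\langle A^2\rangle<\infty$. Its
equilibrium relaxation is described by
\begin{equation}\label{F}
F_A(t)=\langle A^2\rangle-\langle A(0)A(t)\rangle\,,\qquad
\chi_A(t)=\int_0^\infty dp\ e^{-p}F_A(pt)\,.
\end{equation}
By the fluctuation-dissipation theorem, $\beta\chi_A(t)$ is the
susceptibility of $A$ at Laplace frequency $1/t$. A subscript $X$
denotes the sum over $A=X_1,\dots,X_n$, so that $2F_X(t)$ is the
mean-square displacement $\langle\Delta X^2(t)\rangle$.

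The new weight is obtained by tying both copies to a common anchor
$Y$. Let $\phi_s$ be the normalized Gaussian with variance $s$ per
coordinate, put $Z_s(Y)=\int dX\,e^{-\beta U(X)}\phi_s(X-Y)$, and
define
\begin{equation}\label{P}
P_s(X,X')=\frac{e^{-\beta[U(X)+U(X')]}}{Z}
\int dY\ \frac{\phi_s(X-Y)\,\phi_s(X'-Y)}{Z_s(Y)}\,.
\end{equation}
Without the denominator $Z_s$ this has the form of Eq.~(\ref{dyre}).
The denominator takes over the role of $b$, and it makes each copy
exactly Boltzmann distributed. To sample $P_s$ one draws $X$ from
equilibrium, adds Gaussian noise of variance $s$ to get $Y$, and draws
$X'$ from the ``trap'' distribution
$e^{-\beta U(X')}\phi_s(X'-Y)/Z_s(Y)$. We call $s$ the width of the
trap. Trap averages carry a subscript $Y$, and a bar denotes the
average over anchors. The static counterpart of Eq.~(\ref{F}) is
\begin{equation}\label{S}
S_A(s)=\langle A^2\rangle-\int dXdX'A(X)A(X')P_s
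=\overline{\Var_YA}=\min_h\big\langle[A(X)-h(Y)]^2\big\rangle\,.
\end{equation}
This function grows continuously from $0$ at $s=0$ to $\Var A$ at
$s=\infty$. If $\Sigma_Y$ is the covariance matrix of the trap, the
heat equation for $\phi_s$ gives the standard identity (see, e.g.,
Ref.~\cite{kl})
\begin{equation}\label{Sprime}
S_X'(s)=s^{-2}\ \overline{\Tr\Sigma_Y^2}\ >\ 0\,.
\end{equation}

To allow for a viscoelastic medium, we couple $q_0\equiv X$ to
$M\geq0$ further $n$-dimensional vectors in the usual way
\cite{zwanzig}, with total potential energy
\begin{equation}\label{W}
W=U(q_0)+\frac12\sum_{k=1}^Mg_k(q_k-q_0)^2\,,\qquad g_k>0\,.
\end{equation}
Langevin dynamics means $\zeta_k\dot q_k=-\partial W/\partial q_k+\xi_k$
with thermal white noise $\xi_k$. Newtonian dynamics means
$m_k\ddot q_k=-\partial W/\partial q_k$. Initial conditions are
canonical. The case $M=0$ is that of Ref.~\cite{dyre}. For $M>0$,
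eliminating the medium leaves a memory kernel which is an arbitrary
positive sum of exponentials or of cosines, respectively. Put $c_0=0$
and $c_k=k_BT/g_k$. Put $d_k=k_BTt/\zeta_k$ for Langevin dynamics and
$d_k=k_BTt^2/m_k$ for Newtonian dynamics. The clock is
\begin{equation}\label{sigma}
\sigma(t)=\Big[\sum_{k=0}^M\frac1{c_k+d_k}\Big]^{-1}
=\frac1{2n}\int_0^\infty dp\ e^{-p}
\langle\Delta X^2(pt)\rangle_{U=0}\,.
\end{equation}
The second equality holds because for $U=0$ the equations of motion
are linear, with dynamic stiffness $k_BT/\sigma$ at Laplace frequency
$1/t$. For Langevin dynamics we also need the slope
\begin{equation}\label{alpha}
\alpha(t)=\frac{d\ln\sigma}{d\ln t}
=\sigma\sum_{k=0}^M\frac{d_k}{(c_k+d_k)^2}\ \leq\ 1\,.
\end{equation}
It equals one for ordinary diffusion and is small on a plateau of the
mean-square displacement.

One more quantity enters the error. Let the trapped system follow
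memoryless Langevin dynamics with diffusion constant $s$, and let
$\Gamma_A(s)$ be the time integral of its anchor-averaged, normalized,
connected auto-correlation function of $A$. In variational form,
\begin{equation}\label{Gamma}
\Gamma_A(s)S_A(s)=\overline{\sup_G\big[2\Cov_Y(A,G)
-s\langle|\nabla G|^2\rangle_Y\big]}\,,
\end{equation}
where $G(X)$ is smooth and bounded with bounded gradient. This number
does not involve the medium. Clearly $\Gamma_A\leq\Gamma$ if all traps
obey the Poincar\'e inequality
$\Var_YG\leq\Gamma s\langle|\nabla G|^2\rangle_Y$. By the
Brascamp--Lieb and Holley--Stroock criteria \cite{bgl} one may take
\begin{equation}\label{criteria}
\Gamma=1\quad[U\ \text{convex}]\,,\qquad
\Gamma=e^{\beta\Delta U}\quad
[0\leq U-U_{\rm convex}\leq\Delta U]\,,
\end{equation}
also when $X$ is restricted to a ball.

There are four results. They hold for every $n$, $M$, $A$ and $t>0$,
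with $\sigma=\sigma(t)$, $\alpha=\alpha(t)$ and
$\Gamma_A=\Gamma_A(\sigma)$.

A) For any potential and either dynamics,
\begin{equation}\label{A}
\chi_A(t)\ \leq\ S_A(\sigma)\,.
\end{equation}

B) For any potential and Langevin dynamics,
\begin{equation}\label{B}
\frac{S_A(\sigma)}{1+\Gamma_A\alpha}\ \leq\ \chi_A(t)\ \leq\ F_A(t)
\ \leq\ (1+4\Gamma_A\alpha)\,S_A(\sigma)\,.
\end{equation}
Whether or not $\Gamma_A$ is finite, for fixed $\beta U$ and $A$ one
has
\begin{equation}\label{limit}
\langle A(0)A(t)\rangle-\int dXdX'A(X)A(X')P_s(X,X')\ \to\ 0
\qquad(\alpha\to0)\,,
\end{equation}
uniformly in the time and the medium. Here $s$ may be either $\sigma$
or the width that reproduces the true mean-square displacement,
$2S_X(s)=\langle\Delta X^2(t)\rangle$.

C) Let $K_\theta=\sup_{z>0}(1-e^{-z})(\theta+1/z)$, so that
$K_1=1.298\ldots$ and $K_3<3.2$. For convex $U$,
\begin{equation}\label{C}
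S_A(\sigma)\leq K_1\,\chi_A(t)\quad[\text{Langevin}]\,,\qquad
S_A(\sigma)\leq K_3\,\chi_A(t)\quad[\text{Newtonian}]\,.
\end{equation}
The constant $K_1$ cannot be lowered. For Langevin dynamics one also
has $K_1^{-1}S_A(\sigma)\leq F_A(t)\leq K_1S_A(\sigma)$.

D) For convex $U$ and Langevin dynamics, define $s_*$ from the true
mean-square displacement by $S_X(s_*)=\chi_X(t)$. Then
$\max(\frac18,1-2\alpha)\,\sigma\leq s_*\leq\sigma$, and
\begin{equation}\label{D}
\frac{S_A(s_*)}{\min(K_1,1+\alpha)}\ \leq\ \chi_A(t)\ \leq\
\frac{S_A(s_*)}{\max(\frac18,1-2\alpha)}\,.
\end{equation}
In particular $S_A(s_*)/1.3\leq\chi_A(t)\leq8S_A(s_*)$, with no
knowledge of the medium or the friction.

The weight (\ref{P}) is itself well known. It is related to the
pinning field of glass theory \cite{monasson}. Cugliandolo and Kurchan
\cite{ck} derived the trap distribution adiabatically for baths with
widely separated time scales, and the same argument gives the plateau
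in the mean-field theory of liquids \cite{mkz}. Chains of constrained
replicas extend this picture \cite{fp}. Result B) assumes no
separation of time scales and supplies the error. In mathematics
Eq.~(\ref{P}) is the kernel of stochastic localization \cite{eldan}
and of the proximal sampler \cite{ccsw}. For convex $U$ its spectral
gap is known to be controlled from both sides by that of memoryless
Langevin dynamics \cite{ccsw,ko,lz}, which concerns the slowest mode.
For individual observables, and again without memory, Klartag and
Putterman \cite{kp} proved that $\langle A^2\rangle-S_A(s)$ is
log-convex, and Klartag and Lehec \cite{kl} deduced a one-sided bound
on the spectral weight at low rates. The proof of C) builds on
Ref.~\cite{kp}, and that of D) uses a theorem of Letwin \cite{letwin}.
Another static weight, the Schr\"odinger bridge, is known to
approximate Langevin dynamics at short times \cite{ahmp}.

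The derivations start from a variational principle. Fix $t$, use it as
the time unit, and collect the vectors $q_k/\sqrt{d_k}$ into one
vector $x$. Write $V(x)=\beta W$, and let $(\cdot,\cdot)$ and
$\|\cdot\|$ be the equilibrium scalar product and norm. The Langevin
generator is then $-L$, where $L=-\nabla^2+\nabla V\cdot\nabla$. This
operator is essentially self-adjoint on test functions, i.e., smooth
functions of compact support \cite{bgl}. For $\theta>0$, completing
the square gives
\begin{equation}\label{J}
J_\theta\equiv\Big(A,\frac{\theta L}{1+\theta L}A\Big)
=\inf_f\big\{\|A-f\|^2+\theta\|\nabla f\|^2\big\}\,,
\end{equation}
where it suffices to let $f$ run over test functions. For Langevin
dynamics $F_A(pt)=(A,[1-e^{-pL}]A)$, so $\chi_A=J_1$. For Newtonian
dynamics the velocity $v=\dot x$ is a standard Gaussian, and the
Liouville operator $\mathcal L=v\cdot\nabla-\nabla V\cdot\nabla_v$ is
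skew-adjoint. Since $\int_0^\infty e^{-p}\cos(pz)\,dp=1/(1+z^2)$,
\begin{equation}\label{JN}
\chi_A=\Big(A,\frac{-\mathcal L^2}{1-\mathcal L^2}A\Big)
=\inf_{f(x,v)}\big\{\|A-f\|^2+\|\mathcal Lf\|^2\big\}
\qquad[\text{Newtonian}]\,.
\end{equation}
Taking $f$ independent of $v$ shows that $\chi_A\leq J_1$ in this
case.

The link to the trap is made by giving every coordinate its own
anchor. For $p>0$ let $y=x+\sqrt p\,\epsilon$, with $\epsilon$ an
independent standard Gaussian vector. In the original units, the
anchor $y_k$ of $q_k$ equals $X$ plus independent Gaussian noise of
variance $c_k+pd_k$. Given $y$, therefore, $X$ has the trap
distribution with width and anchor
\begin{equation}\label{anchor}
\sigma_p=\Big[\sum_k\frac1{c_k+pd_k}\Big]^{-1}\,,\qquad
Y=\sigma_p\sum_k\frac{y_k}{c_k+pd_k}\,.
\end{equation}
Moreover, $Y-X$ is Gaussian with variance $\sigma_p$ and independent
of $X$. The mean conditional variance of $A$ given $y$ is thus
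$S_A(\sigma_p)$. Note that $\sigma_1=\sigma$.

To prove A), take $p=1$ and let $h(y)$ be the conditional mean of $A$.
We may assume $A$ bounded, because both sides of Eq.~(\ref{A}) are
continuous in mean square. Use the trial function
$f(x)=\langle h(x+\epsilon)\rangle_\epsilon$, which is smooth and
bounded and has the bounded gradient
$\nabla f=\langle\epsilon\,h(x+\epsilon)\rangle_\epsilon$. The
components of $\epsilon$ are orthonormal and have zero mean, so
Bessel's inequality gives
$|\nabla f|^2\leq\Var_\epsilon h(x+\epsilon)$. Hence
\begin{equation}\label{proofA}
J_1\leq\big\langle(A-f)^2+\Var_\epsilon h(x+\epsilon)\big\rangle
=\big\langle[A-h(y)]^2\big\rangle=S_A(\sigma)\,,
\end{equation}
which is Eq.~(\ref{A}) for both types of dynamics.

For B) the medium must be eliminated from Eq.~(\ref{J}). Given both
$X$ and $y$, the vectors $q_k$ are Gaussian. Their covariances do not
depend on $X$, and their means are $\lambda_kX+(1-\lambda_k)y_k$ with
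$\lambda_k=pd_k/(c_k+pd_k)$. Let $f$ be any test function and let
$G(X)=\langle f\rangle_{X,y}$ be its conditional mean, regarded as a
function of $X$ at fixed $y$. Then
$\nabla G=\sum_k\lambda_k\langle\partial f/\partial q_k\rangle_{X,y}$.
Because $|\nabla f|^2=\sum_kd_k|\partial f/\partial q_k|^2$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
|\nabla G|^2\leq\Big(\sum_k\frac{\lambda_k^2}{d_k}\Big)
\langle|\nabla f|^2\rangle_{X,y}
=\frac{p\alpha_p}{\sigma_p}\,\langle|\nabla f|^2\rangle_{X,y}\,,
\end{equation}
where $\alpha_p=\sigma_p\sum_kpd_k/(c_k+pd_k)^2\leq1$ and
$\alpha_1=\alpha$. Since $A$ depends only on $X$, we also have
$(A-G)^2\leq\langle(A-f)^2\rangle_{X,y}$. Thus, with traps of width
$\sigma_p$ and with the bar now averaging over all of $y$,
\begin{equation}\label{reduction}
\|A-f\|^2+\theta\|\nabla f\|^2\ \geq\
\overline{\Var_Y(A-G)+\frac{\theta\sigma_p}{p\alpha_p}
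\langle|\nabla G|^2\rangle_Y}\,.
\end{equation}
A small slope makes gradients costly inside the trap. This is the
reason why the static average becomes exact.

Now put $p=1$. For any real $\eta$,
\begin{equation}
\Var_Y(A-G)\geq(2\eta-\eta^2)\Var_YA-2\eta\Cov_Y(A,G)\,.
\end{equation}
Insert this into Eq.~(\ref{reduction}) and apply Eq.~(\ref{Gamma}) to
the function $\theta G/(\eta\alpha)$. The result is
$J_\theta\geq[2\eta-\eta^2(1+\Gamma_A\alpha/\theta)]S_A(\sigma)$, and
the best $\eta$ gives
\begin{equation}\label{Jlower}
J_\theta\ \geq\ \frac{S_A(\sigma)}{1+\Gamma_A\alpha/\theta}\,.
\end{equation}
To reach the time domain, note that for $z\geq0$
\begin{equation}\label{scalar}
\frac z{1+z}\ \leq\ 1-e^{-z}\ \leq\ \frac{3z}{1+z}-\frac{2z}{2+z}\,.
\end{equation}
The second inequality says that $e^{-z}\geq(2-z)/[(1+z)(2+z)]$, and it
follows from $e^{-z}\geq(2-z)/(2+z)$. By the spectral theorem,
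$J_1\leq F_A(t)\leq3J_1-2J_{1/2}$. Together with Eqs.~(\ref{proofA})
and (\ref{Jlower}) this proves Eq.~(\ref{B}).

For Eq.~(\ref{limit}), suppose first that $|A|\leq1$. Restrict $X$ to
a ball of radius $R$ and Boltzmann probability $w_R$, and mark
quantities of the restricted distribution by $R$, with $J^R_\theta$
defined by the infimum in Eq.~(\ref{J}). Since $U$ is bounded on the
ball, Eq.~(\ref{criteria}) gives a finite $\Gamma^R$ valid for all
widths. The derivation of Eq.~(\ref{Jlower}) applies unchanged to
$J^R_\theta$. Discarding the outside of the ball gives
$J_\theta\geq w_RJ_\theta^R$. Using the restricted conditional mean as
$h$ in Eq.~(\ref{S}) gives $S_A\leq w_RS_A^R+4(1-w_R)$. For
$\theta\leq1$ it follows that
\begin{equation}
0\leq S_A(\sigma)-J_\theta\leq4(1-w_R)+\Gamma^R\alpha/\theta\,.
\end{equation}
Letting first $\alpha\to0$ and then $R\to\infty$ shows that
$F_A(t)-S_A(\sigma)\to0$ uniformly. The same holds for unbounded $A$,
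since $\sqrt{F_A}$ and $\sqrt{S_A}$ are seminorms bounded by $\|A\|$.
In particular $F_X(t)-S_X(\sigma)\to0$. By Eq.~(\ref{Sprime}) the
function $S_A\circ S_X^{-1}$ is well defined, and it is uniformly
continuous on the closed interval $[0,S_X(\infty)]$. Thus $\sigma$ may
be replaced by $S_X^{-1}(F_X(t))$, and B) is established.

We turn to C). If $U$ is convex, so is $V$. For a test function $f(x)$
let $f_p(y)$ be its conditional mean given $y=x+\sqrt p\,\epsilon$.
Norms of such functions refer to the distribution of $y$, and $L_p$ is
the analogue of $L$ for that distribution. Section 2 of
Ref.~\cite{kp} shows that for convex $V$ and $p>0$
\begin{equation}\label{KP}
\frac d{dp}\|f_p\|^2=-\|\nabla f_p\|^2\,,\qquad
\frac d{dp}\|\nabla f_p\|^2\leq-\|L_pf_p\|^2\,.
\end{equation}
It also shows that partial integrations produce no boundary terms, and
that $\|f_p\|$ and $\|\nabla f_p\|$ are continuous at $p=0$. One
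consequence, obtained by taking $M=0$ and approximating $A$ by test
functions, is that $S_A(s)$ is concave.

We need a matrix version of the log-convexity found in Ref.~\cite{kp}.
It follows from a maximum principle of the kind used in interpolation
theory \cite{cs}. Take a finite-dimensional space of test functions,
with the equilibrium scalar product, and define on it the symmetric
matrix $N(p)$ by $(f,N(p)f)=\|f_p\|^2$. Then $N(0)=1$. Conditional
averaging is a contraction and Gaussian smoothing is one-to-one, so
$N(1)=e^{-H}$ for some matrix $H\geq0$. For any $f$ and $w$ in the
space, Eq.~(\ref{KP}) implies
\begin{equation}\label{block}
(f,N''f)+2(w,N'f)+(w,Nw)\ \geq\ \|L_pf_p-w_p\|^2\ \geq\ 0\,.
\end{equation}
Let $\Lambda(p)$ be the maximum of $(f,N(p)f)$ subject to
$(f,e^{-pH}f)=1$. Fix $0<p_0<1$ and let $f$ be a maximizer there. At
$p_0$ one then has $Nf=\Lambda e^{-p_0H}f$ and
$N\leq\Lambda e^{-p_0H}$. The vector $f(p)=e^{(p-p_0)H/2}f$ satisfies
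the constraint for all $p$. Hence $\psi(p)=(f(p),N(p)f(p))$ touches
$\Lambda$ from below at $p_0$. With $w=Hf$,
\begin{equation}
\psi''(p_0)=(f,N''f)+2(w,N'f)+\tfrac12(w,Nw)+\tfrac12(H^2f,Nf)\,.
\end{equation}
Here $(H^2f,Nf)=\Lambda\,(w,e^{-p_0H}w)\geq(w,Nw)$, so
$\psi''(p_0)\geq0$ by Eq.~(\ref{block}). It follows that the
continuous function $\Lambda$ is convex. Indeed, otherwise one could
create an interior maximum by adding a linear function and a small
positive multiple of $p^2$, and at that point $\psi''$ would be
negative. Since $\Lambda(0)=\Lambda(1)=1$, we have $N(p)\leq e^{-pH}$
for $0\leq p\leq1$. Differentiation at $p=0$ gives
\begin{equation}\label{log}
(f,Hf)\ \leq\ \|\nabla f\|^2
\end{equation}
for all $f$ in the space. This is a logarithmic form of an operator
inequality that was raised as a question in Ref.~\cite{kl}.

Now let $A$ and $f$ be any two test functions of $x$, and use the
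space that they span. The definition of $K_\theta$, the matrix
analogue of Eq.~(\ref{J}), and Eq.~(\ref{log}) give
\begin{equation}
\|A\|^2-\|A_1\|^2=(A,[1-e^{-H}]A)
\leq K_\theta\Big(A,\frac H{1+\theta H}A\Big)
\leq\frac{K_\theta}\theta\big\{\|A-f\|^2+\theta\|\nabla f\|^2\big\}\,.
\end{equation}
Minimize over $f$, and extend to all square-integrable $A$ by
continuity. For $A=A(X)$ the left-hand side is $S_A(\sigma)$, so
\begin{equation}\label{Ktheta}
S_A(\sigma)\ \leq\ K_\theta J_\theta/\theta\,.
\end{equation}
The choice $\theta=1$ is the Langevin part of Eq.~(\ref{C}). The
bounds on $F_A$ follow from $z/(1+z)\leq1-e^{-z}\leq K_1z/(1+z)$.

For Newtonian dynamics we use Bochner's inequality
$\|\nabla\nabla u\|\leq\|Lu\|$, valid for convex $V$ and test
functions $u$ \cite{bgl}, much as is done in estimates of relaxation
rates with inertia \cite{clw}. Put $\Psi=v\cdot\nabla u$. Then
$\|\Psi\|^2=(u,Lu)$, and
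\begin{equation}
\mathcal L\Psi=-Lu+\sum_{ij}(v_iv_j-\delta_{ij})\partial_i\partial_ju\,,
\qquad
\|\mathcal L\Psi\|^2=\|Lu\|^2+2\|\nabla\nabla u\|^2\leq3\|Lu\|^2\,.
\end{equation}
Expand $\|A-f+\mathcal L\Psi\|^2+\|\mathcal Lf-\Psi\|^2\geq0$. The
terms containing both $f$ and $\Psi$ cancel because $\mathcal L$ is
skew-adjoint. Equation (\ref{JN}) therefore gives
\begin{equation}
\chi_A\geq-2(A,\mathcal L\Psi)-\|\mathcal L\Psi\|^2-\|\Psi\|^2
\geq2(A,Lu)-3\|Lu\|^2-(u,Lu)\,.
\end{equation}
By essential self-adjointness $u$ may approach $(1+3L)^{-1}A$, with
$Lu$ converging as well. Thus $\chi_A\geq J_3/3$, and
Eq.~(\ref{Ktheta}) with $\theta=3$ completes the proof of
Eq.~(\ref{C}).

Result D) is more delicate, because the true mean-square displacement
saturates. A small error in $S_X$ may then correspond to a large error
in $s$. The required input is Theorem 2.5 of Ref.~\cite{letwin} (see
also Refs.~\cite{fathi,chenklartag}). It concerns a log-concave vector
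$Q$ with zero mean and unit covariance, whose density is smooth and
positive up to the boundary of a bounded convex support. There is then
a symmetric matrix field $\tau(Q)$ with
$\langle Q_iG\rangle=\sum_j\langle\tau_{ij}\partial_jG\rangle$ for
smooth $G$, and it obeys
$\langle\Tr(B\tau B\tau)\rangle\leq2\Tr B^2$ for every symmetric
matrix $B$. For a vector of covariance $\Sigma$ the corresponding
field is $\Sigma^{1/2}\tau\Sigma^{1/2}$. Choosing $B=\Sigma$ and using
the Cauchy--Schwarz inequality, we get for every trap
\begin{equation}\label{Letwin}
\Big[\sum_i\Cov_Y(X_i,G_i)\Big]^2\leq
2\Tr\Sigma_Y^2\ \sum_i\langle|\nabla G_i|^2\rangle_Y\,.
\end{equation}
Here the trap is first restricted to a ball. The radius may then go to
infinity, since our $G_i$ and their gradients are bounded.

Sum Eq.~(\ref{reduction}) with $\theta=1$ over $A=X_i$, and use
$\Var_Y(X_i-G_i)\geq\Var_YX_i-2\Cov_Y(X_i,G_i)$. Insert
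Eq.~(\ref{Letwin}) and minimize over the size of the gradients. With
Eq.~(\ref{Sprime}) the outcome is
\begin{equation}\label{clock}
\chi_X(t)\geq S_X(\sigma_p)-\frac{2p\alpha_p}{\sigma_p}\,
\overline{\Tr\Sigma_Y^2}
=S_X(\sigma_p)-2p\alpha_p\sigma_pS_X'(\sigma_p)\,.
\end{equation}
A concave function lies below its tangents, so for $2p\alpha_p<1$ the
right-hand side is at least $S_X([1-2p\alpha_p]\sigma_p)$. Hence
$s_*\geq(1-2p\alpha_p)\sigma_p$ for all $p>0$. The choice $p=1$ gives
$s_*\geq(1-2\alpha)\sigma$. The choice $p=1/4$ gives
$s_*\geq\sigma/8$, because $\alpha_p\leq1$ and
$\sigma_{1/4}\geq\sigma/4$. Result A) gives $s_*\leq\sigma$. Finally,
$S_A(s_*)\leq S_A(\sigma)\leq(\sigma/s_*)S_A(s_*)$ by concavity.
Equation (\ref{D}) now follows from A), from B) with
$\Gamma_A\leq1$, and from C).

The sharpness of these bounds can be tested analytically on the
oscillator $U=\kappa X^2/2$. Here $P_s$ is Gaussian with correlation
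coefficient $1/(1+\beta\kappa s)$. For $A=X$, both sides of
Eq.~(\ref{A}) equal $(\beta\kappa+1/\sigma)^{-1}$, in every medium and
for both types of dynamics. Next take memoryless Langevin dynamics,
and let $A$ be the normalized Hermite polynomial of degree $\ell$.
With $z=\ell\beta\kappa\sigma$,
\begin{equation}
\chi_A=\frac z{1+z}\,,\qquad
S_A=1-\Big(1+\frac z\ell\Big)^{-\ell}\,.
\end{equation}
As $\ell\to\infty$ the ratio $S_A/\chi_A$ tends to
$(1-e^{-z})(1+1/z)$, so $K_1$ is optimal. Finally take $M=1$,
$g_1=\kappa$ and $\zeta_1\to\infty$, for which
$\alpha=1/(1+\kappa t/\zeta_0)$. The normalized auto-correlation
function of $X$ is $r(t)=(1+e^{-2\kappa t/\zeta_0})/2$, and that of
the second Hermite polynomial is $r^2$. For this polynomial
\begin{equation}
S_A-\chi_A=\int_0^\infty dp\ e^{-p}r^2(pt)
-\Big[\int_0^\infty dp\ e^{-p}r(pt)\Big]^2
=\frac\alpha{16}+O(\alpha^2)\,,
\end{equation}
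while $S_A\to3/4$. The order $\alpha$ in B) is therefore optimal too.

Oscillators also show that Eq.~(\ref{dyre}) had to be changed. For a
mode of stiffness $\kappa$, the coefficient of $XX'$ in $\ln P_s$ is
$(1+\beta\kappa s)/[s(2+\beta\kappa s)]$, which depends on $\kappa$.
In Eq.~(\ref{dyre}) it is $2a$ for every mode. If half of the modes
have one stiffness and half another, then no choice of $a$ and $b$
gives the exact limit (\ref{limit}), however large the system.

A simple non-convex case is the double well $U=X^4/4-X^2/2$. It
exceeds its convex envelope by at most $1/4$, so B) holds with
$\Gamma_A\leq e^{\beta/4}$. The same bound holds for any number of
uncoupled wells, since Poincar\'e inequalities are preserved under
products. Some dependence on barriers is unavoidable. To see this,
take memoryless Langevin dynamics with $\beta=\sigma=1$, and compare
the two potentials $U_j=(X_1^2+X_2^2)/2+\Phi(X_j)$, $j=1,2$. Let the
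smooth barrier $\Phi\geq0$ vanish for $|X_j|>2\delta$ and exceed
$2\ln(1/\delta)$ for $|X_j|<\delta$. The two systems have identical
mean-square displacements, and their Boltzmann distributions differ by
$O(\delta)$ in total variation. For $A=\operatorname{sign}X_1$, the
potential $U_2$ gives a positive $\chi_A$ independent of $\delta$. The
potential $U_1$ gives $\chi_A=O(\delta)$, as is seen by inserting
$X_1/\delta$, cut off at $\pm1$, into Eq.~(\ref{J}). Thus no formula
that uses the mean-square displacement and is insensitive to small
changes of the Boltzmann distribution can work for all potentials.

In summary, the double canonical weight (\ref{P}) bounds the
susceptibility of every configurational quantity, and it becomes exact
where the free mean-square displacement is flat. A slope $\alpha$ near
zero can be realized at any value of $\sigma$, by taking $d_0$ large
and $d_1$ small. Hence $S_A(\sigma)$ is precisely the supremum of
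$\chi_A$ over all media with that reading of the clock. None of the
constants depends on $M$, so the bounds carry over to any limit of
such media in which $\sigma$, $\alpha$ and the correlation functions
converge.

The two-sided bounds are useful when the potential is convex, or when
the slowness comes from the medium and the trapped system relaxes
quickly. They do not establish the approximation for a bulk glass
former whose barriers are all contained in $U$. There $\alpha=1$ and
$\Gamma_A$ may be very large. Nor are the constants $4$, $K_3$ and
$1/8$ claimed to be the best possible.

Reference \cite{dyre} closed by asking when Newtonian and Langevin
dynamics lead to the same correlations. For convex potentials, A) and
C) give a quantitative answer. If the two dynamics are compared at
equal readings of the clock $\sigma$, the Newtonian susceptibility of
any observable lies between $1/K_3$ and $K_1$ times the Langevin one.
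This holds for any number of degrees of freedom, and it does not
require the Newtonian motion to be ergodic.

\begin{thebibliography}{99}
\bibitem{dyre} J. C. Dyre, \emph{A Statistical Mechanical
Approximation for the Calculation of Time Auto-Correlation Functions},
arXiv preprint (December 1997).
\bibitem{haan} S. W. Haan, Phys. Rev. A \textbf{20}, 2516 (1979).
\bibitem{kl} B. Klartag and J. Lehec, \emph{Bourgain's slicing problem
and KLS isoperimetry up to polylog}, arXiv:2203.15551, Secs. 2 and 3.
\bibitem{zwanzig} R. Zwanzig, J. Stat. Phys. \textbf{9}, 215 (1973).
\bibitem{bgl} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and
Geometry of Markov Diffusion Operators} (Springer, Cham, 2014),
Chaps. 3 and 4.
\bibitem{monasson} R. Monasson, Phys. Rev. Lett. \textbf{75}, 2847
(1995).
\bibitem{ck} L. F. Cugliandolo and J. Kurchan, \emph{A scenario for
the dynamics in the small entropy production limit},
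arXiv:cond-mat/9911086, Sec. 4.
\bibitem{mkz} T. Maimbourg, J. Kurchan, and F. Zamponi, Phys. Rev.
Lett. \textbf{116}, 015902 (2016); arXiv:1507.03421.
\bibitem{fp} S. Franz and G. Parisi, \emph{Quasi-equilibrium in glassy
dynamics: an algebraic view}, arXiv:1206.4067.
\bibitem{eldan} R. Eldan, Geom. Funct. Anal. \textbf{23}, 532 (2013).
\bibitem{ccsw} Y. Chen, S. Chewi, A. Salim, and A. Wibisono,
\emph{Improved analysis for a proximal algorithm for sampling},
arXiv:2202.06386.
\bibitem{ko} B. Klartag and O. Ordentlich, \emph{The strong data
processing inequality under the heat flow}, IEEE Trans. Inf. Theory
(2025).
\bibitem{lz} S. Li and I. Zadik, \emph{Functional inequalities from
the fundamental limits of Bayesian estimation}, arXiv:2611.05831.
\bibitem{kp} B. Klartag and E. Putterman, \emph{Spectral monotonicity
under Gaussian convolution}, arXiv:2107.09496.
\bibitem{letwin} B. Letwin, \emph{The KLS constant is
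$O(\log^{1/4}n)$}, arXiv:2607.24164.
\bibitem{ahmp} M. Agarwal, Z. Harchaoui, G. Mulcahy, and S. Pal,
\emph{Langevin Diffusion Approximation to Same Marginal
Schr\"odinger Bridge}, arXiv:2505.07647.
\bibitem{cs} R. R. Coifman and S. Semmes, Amer. J. Math. \textbf{115},
243 (1993).
\bibitem{clw} Y. Cao, J. Lu, and L. Wang, Arch. Ration. Mech. Anal.
\textbf{247}, 90 (2023).
\bibitem{fathi} M. Fathi, Ann. Probab. \textbf{47}, 2172 (2019).
\bibitem{chenklartag} Y. Chen and B. Klartag, \emph{Digesting the
proof of the sharp thin-shell inequality}, arXiv:2607.23307.
\end{thebibliography}
\end{document}
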